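\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{{\bf P}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\eps{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}
\title[Koszul property of projections from linear spaces]{Koszul property of projections of Veronese varieties from linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a base point free space of forms of degree $d$ and codimension $c$ in a polynomial ring or, more generally, in a Koszul algebra. If $d\geq 7c(c+1)(c+3)$, we prove that $K[U]$ is Koszul if and only if the coordinate ring of the projection of an explicit finite subscheme is Koszul. If $d\geq 13c+3$, we prove that $K[U]$ is Koszul whenever $U$ is $(c+1)$-very ample, and this order of very ampleness is optimal for every $c$. The bounds do not depend on the dimension or on the characteristic. As an application we classify the isomorphic projections of high Veronese varieties from a line whose coordinate rings are Koszul.
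\end{abstract}

\maketitle

\section{Introduction}

A standard graded algebra $A$ over a field $K$ is Koszul if $K$ has a linear free resolution over $A$. Veronese subrings of Koszul algebras are Koszul \cite{BF}, but the property may be lost when some of the generators are removed. In geometric terms, one asks which linear projections of a Veronese variety have a Koszul coordinate ring.

The best known instance is the pinched Veronese, generated by the cubic monomials in three variables other than $x_0x_1x_2$. Caviglia \cite{C} proved that it is Koszul. Caviglia and Conca \cite{CC} then classified the Koszul projections of the cubic Veronese surface from a point. If the center is off the surface, the projection is Koszul exactly when the center lies on no trisecant plane or limit of such planes, and otherwise it is not even quadratic. Tancer \cite{T} and Vu \cite{V} studied the removal of one monomial in higher dimension and degree, and Vu settled that case completely. Further monomial projections are treated in \cite{CMN}. For centers of positive dimension that are not monomial, there are results on higher normality and on defining equations, see Birkenhake \cite{Bi} and Kwak and Park \cite{KP}. We know of no criterion for Koszulness in that setting.

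The goal of this paper is to treat arbitrary centers, disjoint from the variety, when the degree is large compared with the dimension of the center. Let $R$ be a Koszul algebra, for instance a polynomial ring, and let $U\subset R_d$ be a base point free subspace of codimension $c$. It defines a projection $\pi$ of the $d$-th Veronese embedding of $X=\Proj R$ from a $\PP^{c-1}$, and the image has coordinate ring $K[U]$. Our main results are the following.
\begin{itemize}
\item[(1)] If $d\geq 7c(c+1)(c+3)$, there is an explicit finite subscheme $Z\subset X$ such that $K[U]$ is Koszul if and only if the coordinate ring of $\pi(Z)$ is Koszul (Theorem \ref{main1}).
\item[(2)] If $d\geq 13c+3$ and the center meets the span of no subscheme of length at most $c+2$, then $K[U]$ is Koszul (Theorem \ref{main2}). The number $c+2$ cannot be lowered.
\end{itemize}
For $c=1$ the condition on the center in (2) is the one found in \cite{CC}. For finite $X$, statement (2) recovers Kempf's theorem \cite{Ke} that $2r$ points of $\PP^r$ in linearly general position are Koszul. We deduce from (1) that, in large degree, the alternative ``Koszul or not quadratic'' of \cite{CC} persists for projections from lines and, in characteristic $\neq2$, from planes. It fails for projections from a $\PP^3$. An isomorphic projection from a line is Koszul exactly when the image has no trisecant line and no $5$-secant plane. Our method needs the lower bounds on $d$, so it does not reprove the case of the cubic surface.

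We build the resolution of $K$ by taking iterated kernels of evaluation maps, a standard approach to Koszulness, see for instance \cite{Pa}. The difficulty is that the regularity of these kernels could grow at each step, whereas $d$ is fixed. We prevent this by proving, along with linearity, that the linear functionals of small rank on each kernel are supported on small finite schemes.

Section \ref{se1} collects the facts on functionals that we need. The use of the theorems of Macaulay and Gotzmann to detect finite support is familiar from the study of catalecticant matrices \cite{IK,BB}. Section \ref{se2} contains the inductive step. Two of its counting arguments are modelled on the Singleton bound of coding theory and on Kempf's division of a set of points into two halves. In Section \ref{se3} we prove the main theorems and their consequences.

\section{Generalities and preliminary results}
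\label{se1}

Let $K$ be an algebraically closed field of any characteristic and let $S=K[x_0,\dots,x_n]$ with $n\geq1$. Let $R$ be a Koszul graded quotient of $S$ and put $X=\Proj R\subset\PP^n$. Modules are graded and finitely generated, and $\cN$ denotes the sheaf of a module $N$. Recall that $\reg_RN\leq e$ implies that the truncation $N_{\geq e}$ has a linear $R$-resolution; see \cite{CDR} for background. We say that $K$ has a linear resolution \emph{for $s$ steps} over an algebra $A$ if $\Tor^A_i(K,K)$ is concentrated in degree $i$ for $i\leq s$. For $s=2$ this means that $A$ is quadratic.

Call $N$ \emph{$a$-presented} if the $S$-module $N_{\geq a}$ is generated in degree $a$ with relations in degrees $\leq a+2$. Since $R$ is quadratic, this holds when $N_{\geq a}$ is zero or is generated in degree $a$ with a linear $R$-resolution. In particular $R$ is $0$-presented.

For $\psi\in N_k^*$ and $g\in S_e$ define $g\circ\psi\in N_{k-e}^*$ by $(g\circ\psi)(z)=\psi(gz)$. A subspace $H\subset S_e$ \emph{kills} $\psi$ if $H\circ\psi=0$. If $N$ is $a$-presented and $k-e\geq a$, then $S_e$ kills no non-zero element of $N_k^*$.

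A \emph{cycle} is a finite sum $\alpha=\sum\alpha_p\,p$ of points of $\PP^n$ with non-negative integer coefficients. Its degree is $|\alpha|=\sum\alpha_p$. Let $J_\alpha$ be the component of degree $|\alpha|$ of the ideal $\prod I_p^{\alpha_p}$, and let $Z_\alpha$ be the scheme of fat points that it defines. Then $J_{\alpha+\beta}=J_\alpha J_\beta$, and a subscheme of length $\ell$ lies in some $Z_\alpha$ with $|\alpha|=\ell$. We say that $\alpha$ kills $\psi$ if $J_\alpha$ does. We say that $\psi$ has \emph{order $\leq b$} if it is killed by a cycle of degree $\leq b$.

A \emph{local functional} of degree $k$ on $N$ is a finite sum $\delta=\sum\delta_p$, where $\delta_p$ is a linear form on the stalk $\cN(k)_p$ that vanishes on ${\mathfrak m}_p^i\cN(k)_p$ for some $i$. Taking the least such $i$ at each $p$ defines the cycle $\cyc\delta$. The local functionals of degree $k$ form a module $D(N)_k$ over the product of the local rings. Its submodules of finite length are the duals of the quotients of finite length of $\cN(k)$. We write $\langle\delta\rangle$ for the submodule generated by $\delta$.

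Forms act on local functionals by $\circ$, and a form that does not vanish at $p$ acts bijectively on the components at $p$. This action is compatible with the natural map
$$\rho:D(N)_k\to N_k^*.$$

\begin{lemma}\label{local}
Let $\alpha$ be a cycle, $Z\subset Z_\alpha$ a subscheme and $N$ an $a$-presented module.
\begin{itemize}
\item[(1)] For $e\geq|\alpha|$ the map $S_e\to H^0(\cO_Z(e))$ is surjective, with kernel $(I_Z)_{|\alpha|}S_{e-|\alpha|}$. If $Z=Z_\alpha$ then $(I_Z)_{|\alpha|}=J_\alpha$.
\item[(2)] For $k\geq a+|\alpha|+2$ the map $N_k\to H^0(\cN(k)|_Z)$ is surjective, with kernel $(I_Z)_{|\alpha|}N_{k-|\alpha|}$. In particular $\rho$ maps $\{\delta\in D(N)_k:\cyc\delta\leq\alpha\}$ bijectively onto the space of functionals killed by $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
A product of $|\alpha|$ ideals generated by linear forms has regularity $|\alpha|$ by \cite[Theorem 3.1]{CH}. Hence $J_\alpha=(I_{Z_\alpha})_{|\alpha|}$, and $Z_\alpha$ imposes independent conditions in degree $|\alpha|-1$. So does $Z$, hence $\reg I_Z\leq|\alpha|$ and (1) follows.

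For (2), tensor a presentation of $N_{\geq a}$ with $S/I_Z$. In degree $k$ only the spaces $(S/I_Z)_e=H^0(\cO_Z(e))$ with $e\geq|\alpha|$ occur, and $H^0$ is exact on sheaves supported on $Z$.
\end{proof}

\begin{lemma}\label{gotz}
Let $H\subset S_j$ have codimension $\leq b$, where $b\leq j$. Then $H$ defines a subscheme $Y$ of length $\leq b$, and $HS_b=(I_Y)_{j+b}$. Consequently, if $N$ is $a$-presented and $k\geq a+j+b$, one cycle of degree $\leq b$ kills all the elements of $N_k^*$ that are killed by $H$.
\end{lemma}

\begin{proof}
By Macaulay's theorem \cite[4.2.10]{BH}, the Hilbert function $h$ of $S/(H)$ is non-increasing from degree $j$ on. So $h(e)=h(e+1)\leq b$ for some $e$ with $j\leq e\leq j+b$. By Gotzmann's persistence theorem \cite[4.3.3]{BH}, $h$ is constant from $e$ on. Thus $Y$ has length $h(e)$, and $(H)$ agrees with $I_Y$ in degrees $\geq e$.

Choose $\beta$ with $|\beta|\leq b$ and $Y\subset Z_\beta$. If $H$ kills $\psi$, then $S_{j+b-|\beta|}$ kills $J_\beta\circ\psi$, and so $J_\beta\circ\psi=0$.
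\end{proof}

\begin{lemma}\label{family}
Let $N$ be $a$-presented and $k\geq a+3b+2$. Let $\varphi:E_1\times\dots\times E_s\to N_k^*$ be a multilinear map of finite dimensional spaces, all of whose values have order $\leq b$. Then one cycle of degree $\leq b$ kills all the values of $\varphi$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, each value lifts to a local functional whose cycle has degree $\leq b$. By the same lemma this lift is unique among those whose cycle has degree $\leq 2b$. So the lifts form a multilinear map to $D(N)_k$, and they are supported on a finite set.

For each $p$ in this set, the coefficient of $p$ in the cycle of the lift is maximal on a non-empty open subset of $E_1\times\dots\times E_s$. The cycle at a point of the intersection of these open sets is the one we want.
\end{proof}

The submodules of length $\ell$ of $D(R)_k$ are the spaces $H^0(\cO_Y(k))^*$, where $Y\subset X$ is a subscheme of length $\ell$. The image of such a space in $R_k^*$ is called the \emph{span} of $Y$.

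\begin{lemma}\label{matlis}
Let $W$ be a finite dimensional vector space and let $\eta=\sum_{i=1}^sa_i\otimes F_i\in W^*\otimes D(R)_k$, with the $a_i$ linearly independent. Then $\langle\eta\rangle$ has the same length as the submodule of $D(R)_k$ generated by $F_1,\dots,F_s$.
\end{lemma}

\begin{proof}
The second module is $H^0(\cO_Y(k))^*$ for some $Y$. It has the same annihilator as $\eta$, so $\langle\eta\rangle\cong\cO_Y$.
\end{proof}

\section{Syzygies of incomplete linear systems}
\label{se2}

Let $U\subset R_d$ be a subspace of codimension $c\geq1$ with no base points on $X$. Let $A=K[U]$, graded so that $A_1=U$, and let $\Lambda=U^\perp\subset R_d^*$ be the center of the projection. Throughout this section we fix a cycle $\eps$, we set $m=|\eps|+4c$, and we assume that
\begin{equation}\label{bound}
d\geq 2m+5c+3.
\end{equation}
Lemma \ref{gotz}, applied to the inverse image of $U$ in $S_d$, gives $UR_c=R_{d+c}$. Hence, for every $(m+1)$-presented $R$-module $N$,
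\begin{equation}\label{mult}
UN_e=N_{d+e}\qquad\text{for } e\geq m+c+1.
\end{equation}

A \emph{pair} $(N,W)$ consists of an $R$-module $N$ and a finite dimensional vector space $W$ with a linear map $W\to N_d$. Its \emph{derived pair} is
$$N'=\ker\bigl(W\otimes R\to N(d)\bigr),\qquad W'=N'_d\cap(W\otimes U).$$
Starting from $(N^0,W^0)=(0,K)$ and deriving repeatedly, we obtain pairs $(N^i,W^i)$, with $(N^1,W^1)=(R,U)$. The inclusions $W^{i+1}\subset W^i\otimes U$ define a complex
$$\cdots\to W^2\otimes A(-2)\to W^1\otimes A(-1)\to A\to0.$$
Put $Y^0=A_+$ and $Y^i=\ker(W^i\otimes A\to W^{i-1}\otimes A(1))$ for $i\geq 1$. Then $Y^i_0=0$ and
\begin{equation}\label{Y}
Y^i_k=N^{i+1}_{kd}\cap(W^i\otimes A_k)\quad\text{for }k\geq1,\qquad\text{so that } Y^i_1=W^{i+1}.
\end{equation}
Therefore $K$ has a linear resolution for $s$ steps over $A$ if and only if $Y^0,\dots,Y^{s-1}$ are generated in degree $1$.

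A functional on $N_{d+j}$ pulls back to a tensor in $W^*\otimes R_j^*$, and its \emph{rank} is the rank of that tensor. For $\xi\in W^*\otimes R_j^*$ and $w\in W$ we write $\xi(w)\in R_j^*$ for the contraction. The elements of $W^*\otimes\Lambda$ have rank $\leq c$. A functional on $N'_d$ vanishes on $W'$ if and only if it is the restriction of an element of $W^*\otimes\Lambda$.

We call $(N,W)$ \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] $\reg_RN_{\geq m+1}\leq m+1$. In particular $N$ is $(m+1)$-presented.
\item[(A2)] $W$ generates the sheaf $\cN(d)$.
\item[(A3)] For $j\geq m$, every $\psi\in N_{d+j}^*$ of rank $\leq2c$ is killed by $\eps+\beta$ for some cycle $\beta$ with $|\beta|\leq4c$. In particular $\psi$ has order $\leq m$.
\end{itemize}
The pair $(0,K)$ is trivially admissible.

\begin{lemma}\label{basic}
Let $(N,W)$ be admissible. Then:
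\begin{itemize}
\item[(1)] $WR_j=N_{d+j}$ for $j\geq m$.
\item[(2)] $(N',W')$ satisfies {\rm(A1)}.
\item[(3)] If $(N',W')$ satisfies {\rm(A3)} for $j=m$, then it does so for all $j\geq m$.
\end{itemize}
\end{lemma}

\begin{proof}
(1): it is enough to treat $j=m$. A functional vanishing on $WR_m$ has rank $0$. So it equals $\rho(\delta)$ with $|\cyc\delta|\leq m$, by (A3) and Lemma \ref{local}(2). By Lemma \ref{local}(1), $S_m\circ\delta$ is a submodule of $D(N)_d$. It vanishes on $W$, so it is zero by (A2). Hence $\delta=0$.

(2): by (1) the sequence $0\to N'_{\geq m}\to W\otimes R_{\geq m}\to N(d)_{\geq m}\to0$ is exact. The last two modules have regularity $\leq m$ over $R$, so the first has regularity $\leq m+1$.

(3): let $\psi\in(N'_{d+j})^*$ have rank $\leq2c$. For $h\in S_{j-m}$ the functional $h\circ\psi$ has rank $\leq 2c$ as well. So $g\circ h\circ\psi\in(N'_{d+4c})^*$ has order $\leq4c$ for all $g\in J_\eps$. Lemma \ref{family} gives $\beta$ with $|\beta|\leq4c$ such that $S_{j-m}$ kills $J_{\eps+\beta}\circ\psi$. Hence $\eps+\beta$ kills $\psi$.
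\end{proof}

By (1), for $j\geq m$ the elements of $W^*\otimes R_j^*$ that vanish on $N'_j$ are exactly the functionals on $N_{d+j}$. Similarly, by (A2), the elements of $W^*\otimes D(R)_k$ that vanish on $\cN'(k)$ form a copy of $D(N)_{d+k}$.

\begin{lemma}\label{lift}
Let $(N,W)$ be admissible and let $\alpha$ be a cycle with $d\geq|\alpha|+2m+3$. Let $q\in D(N')_d$ satisfy $\cyc q\leq\alpha$, and let $\xi\in W^*\otimes\Lambda$ restrict to $\rho(q)$ on $N'_d$. Then there are a cycle $\beta$ with $|\beta|\leq m$ and an element $\eta\in W^*\otimes D(R)_d$ such that $\cyc\eta\leq\alpha+\beta$, $\rho(\eta)=\xi$, and $\eta$ restricts to $q$.
\end{lemma}

\begin{proof}
For $g\in J_\alpha$, the tensor $g\circ\xi$ vanishes on $N'_{d-|\alpha|}$. So it is a functional on $N_{2d-|\alpha|}$ of rank $\leq c$, and it has order $\leq m$ by (A3). Since $2d-|\alpha|\geq4m+3$, Lemma \ref{family} gives $\beta$ with $|\beta|\leq m$ such that $\alpha+\beta$ kills $\xi$.

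Lemma \ref{local}, applied to $W\otimes R$, now gives $\eta$. The restriction of $\eta$ and $q$ have the same image under $\rho$, so they are equal by Lemma \ref{local} applied to $N'$.
\end{proof}

The next result is the key step. It shows that a functional of small rank on $N'$ involves only elements of $\Lambda$ of small order.

\begin{proposition}\label{key}
Let $(N,W)$ be admissible and let $\psi\in(N'_{d+m})^*$ have rank $\leq2c$ with respect to $W'$. Let
$$H=\{h\in S_m: h\circ\psi\text{ vanishes on }W'\},$$
a subspace of codimension $\leq2c$. Choose a linear map $H\to W^*\otimes\Lambda$, $h\mapsto\xi_h$, such that $\xi_h$ restricts to $h\circ\psi$. Then there is a cycle $\beta$ with $|\beta|\leq7c$ such that $\eps+\beta$ kills every $\xi_h$.
\end{proposition}

\begin{proof}
For $h,h'\in H$ set
$$\gamma_{h,h'}=h'\circ\xi_h-h\circ\xi_{h'}\in W^*\otimes R_{d-m}^*.$$
Both terms restrict to $hh'\circ\psi$ on $N'_{d-m}$. So $\gamma_{h,h'}$ is a functional on $N_{2d-m}$, and it has rank $\leq2c$. By (A3), $g\circ\gamma_{h,h'}$ has order $\leq4c$ for every $g\in J_\eps$. By Lemma \ref{family} there is a cycle $\beta_1$, which we may take of degree exactly $4c$, such that $\eps+\beta_1$ kills all the $\gamma_{h,h'}$.

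For $w\in W$ let $H_w=\{h\in H:\xi_h(w)=0\}$. Since $\dim\Lambda=c$, this space has codimension $\leq3c$ in $S_m$. For $h\in H_w$, $h'\in H$ and $g\in J_{\eps+\beta_1}$ we have
$$h\circ g\circ\xi_{h'}(w)=g\circ h'\circ\xi_h(w)-g\circ\gamma_{h,h'}(w)=0.$$
So $H_w$ kills $g\circ\xi_{h'}(w)\in R_{d-m}^*$. Since $d-m\geq m+3c$, this functional has order $\leq3c$ by Lemma \ref{gotz}. It depends trilinearly on $(g,h',w)$, and $d-m\geq9c+2$. By Lemma \ref{family}, one cycle $\beta_2$ of degree $\leq3c$ kills all these functionals. Take $\beta=\beta_1+\beta_2$.
\end{proof}

We use Proposition \ref{key} in two ways. For a cycle $\alpha$, let $\Lambda_\alpha$ be the space of elements of $\Lambda$ killed by $\alpha$. Call $\alpha$ \emph{$b$-closed} if $\Lambda_{\alpha+\beta}=\Lambda_\alpha$ whenever $|\beta|\leq b$. Geometrically, enlarging the fat points $Z_\alpha$ by total multiplicity $b$ brings no new part of the center into their span.

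If $d\geq(c+1)b$, there is a $b$-closed cycle of degree $\leq cb$. Indeed, start from $\alpha=0$ and add a cycle of degree $\leq b$ as long as this enlarges $\Lambda_\alpha$. This can happen at most $c$ times.

\begin{corollary}\label{closed}
If $\eps$ is $7c$-closed and $(N,W)$ is admissible, then $(N',W')$ satisfies {\rm(A1)} and {\rm(A3)}.
\end{corollary}

\begin{proof}
With the notation of Proposition \ref{key}, every $\xi_h(w)$ lies in $\Lambda_{\eps+\beta}=\Lambda_\eps$. Hence $H$ kills $J_\eps\circ\psi$. By Lemma \ref{gotz}, one cycle of degree $\leq2c$ kills $J_\eps\circ\psi$. Now apply Lemma \ref{basic}.
\end{proof}

Recall that $U$ is \emph{$k$-very ample} if $U\to H^0(\cO_Y(d))$ is surjective for every subscheme $Y\subset X$ of length $\leq k+1$. Call a pair $(N,W)$ \emph{$c$-very ample} if every submodule of $D(N)_d$ of length $\leq c+1$ maps injectively to $W^*$. This condition implies (A2).

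\begin{proposition}\label{ample}
Assume that $\eps=0$ and that $U$ is $(c+1)$-very ample. If $(N,W)$ is admissible and $c$-very ample, then so is $(N',W')$, and $WU=N_{2d}$.
\end{proposition}

\begin{proof}
Here $m=4c$ and $d\geq13c+3$. We use the hypothesis on $(N,W)$ in the following form.
\begin{itemize}
\item[$(*)$] Let $E\subset W^*$ have dimension $s\leq c$. A submodule of $E\otimes D(R)_k$ that vanishes on $\cN'(k)$ has length $\leq s$.
\end{itemize}
Otherwise it would contain a submodule of length $s+1$. After shifting the degree by a linear form that does not vanish on its support, we could view this submodule inside $D(N)_d$, and it would map injectively to $E$.

\medskip
\noindent{\bf Step 1.} \emph{The pair $(N',W')$ is $c$-very ample, and $WU=N_{2d}$.}

Let $q\in D(N')_d$ generate a module of length $\leq c+1$, and let $\xi\in W^*\otimes\Lambda$ restrict to $\rho(q)$. We show that $\xi=0$ and $q=0$. This proves the first assertion, and the case $q=0$ proves the second.

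Take $\eta$ as in Lemma \ref{lift}, and write $\eta=\sum_{i=1}^sa_i\otimes F_i$ with $s$ minimal. By Lemma \ref{local}, the $\rho(F_i)$ are linearly independent elements of $\Lambda$, so $s\leq c$. By $(*)$, the kernel of $\langle\eta\rangle\to\langle q\rangle$ has length $\leq s$. By Lemma \ref{matlis}, the module generated by the $F_i$ has length $\leq c+1+s$.

Suppose that $s\geq1$. A submodule of colength $s-1$ has length $\leq c+2$, and it contains a non-zero linear combination of the $F_i$. This combination vanishes on $U$, contradicting the $(c+1)$-very ampleness of $U$. Hence $\eta=0$.

\medskip
\noindent{\bf Step 2.} \emph{The pair $(N',W')$ satisfies} (A3).

Let $\psi$, $H$, $\xi_h$ and $\beta$ be as in Proposition \ref{key}. By Lemma \ref{basic} it is enough to show that $\psi$ has order $\leq m$. The space $H$ kills $J_\beta\circ\psi$. So, by Lemma \ref{gotz}, $\psi$ is killed by a cycle $\beta'\geq\beta$ of degree $\leq9c$. Since $d\geq(m+1)+9c+2$, Lemma \ref{local} applies to $\beta'$ in all degrees $\geq d$, both on $N'$ and on $R$. Thus $\psi=\rho(\delta)$ with $\cyc\delta\leq\beta'$, and the space
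$$L=\{F\in D(R)_d:\cyc F\leq\beta',\ \rho(F)\in\Lambda\}$$
has dimension $\leq c$. Moreover $\xi_h=\rho(\eta_h)$ for some $\eta_h\in W^*\otimes L$, and $\eta_h$ restricts to $h\circ\delta$. Put $\alpha=\cyc\delta$ and suppose, by contradiction, that $|\alpha|>m$.

Let $\Sigma$ be the support of $\beta'$. For each $p\in\Sigma$ choose a list $\ell_{p,1},\ell_{p,2},\dots$ of linear forms that vanish at $p$ and at no other point of $\Sigma$. Call $\ell_{p,i}$ \emph{essential} if $i\leq\alpha_p$. The product of the essential forms at $p$ kills $\delta_p$. We choose the forms so general that this fails as soon as one factor is omitted.

Define $g_0=1$ and $g_k=g_{k-1}\ell_k$, where $\ell_k$ is the first unused form in the list of a point $p$ selected as follows.
\begin{itemize}
\item[(a)] If $g_{k-1}\circ L$ contains a submodule of length $1$, let $p$ be the support of such a submodule.
\item[(b)] Otherwise, if $g_{k-1}\circ\delta\neq0$, let $p$ be a point of its support.
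\end{itemize}
We stop when neither rule applies. Rule (a) lowers $\dim g_k\circ L$ and rule (b) lowers $\cyc(g_k\circ\delta)$, so the process ends.

Call $k\geq1$ \emph{critical} if $\dim g_k\circ L<\dim g_{k-1}\circ L$, or if $g_k\circ L$ contains a submodule of length $1$. There are at most $c$ indices of the first kind. By (a), each index of the second kind is followed by one of the first kind. So there are at most $2c$ critical indices.

For $h\in S_m$ let $\nu(h)$ be the least $k$ such that $g_kh\circ\delta=0$. We claim that if $h\in H$ and $k=\nu(h)\geq1$, then $k$ is critical. Indeed, $g_{k-1}\circ\eta_h\neq0$, while $g_k\circ\eta_h$ vanishes on $\cN'$. If $g_k\circ\eta_h=0$, then $k$ is of the first kind. Otherwise write $g_k\circ\eta_h=\sum_{i=1}^sa_i\otimes F_i$ with $s$ minimal, so that $F_i\in g_k\circ L$ and $1\leq s\leq c$. By $(*)$ and Lemma \ref{matlis}, the $F_i$ generate a module of length $\leq s$. Their linear span is therefore a non-zero submodule, and $k$ is of the second kind. This proves the claim.

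The last $g_k$ kills $\delta$, so all the $|\alpha|$ essential forms are used. Let $k_0<\dots<k_m$ be the last $m+1$ steps at which an essential form is used. Let $x$ be a linear form that vanishes at no point of $\Sigma$, and put
$$h_i=x^i\ell_{k_{i+1}}\cdots\ell_{k_m}\in S_m\qquad(0\leq i\leq m).$$
The product $g_{k_i}h_i$ involves all the essential forms, so it kills $\delta$. If $\ell_{k_i}$ belongs to the list of $p$, then the factors of $g_{k_i-1}h_i$ that vanish at $p$ are precisely the other essential forms at $p$. So this product does not kill $\delta$, and $\nu(h_i)=k_i$.

It follows that the $h_i$ are linearly independent, and that $\nu$ takes the value $k_i$ on a linear combination in which $i$ is the largest index that occurs. The space $H$ meets their span in dimension at least $m+1-2c=2c+1$. So $\nu$ takes at least $2c+1$ positive values on $H$, which contradicts the claim.
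\end{proof}

\section{Projections of Veronese varieties from linear spaces}
\label{se3}

Let $U\subset R_d$, $c$, $\Lambda$ and $A=K[U]$ be as in Section \ref{se2}; the cycle $\eps$ will be chosen in each proof. Let $\pi$ be the morphism on $X$ defined by $U$. For a finite subscheme $Z\subset X$, the homogeneous coordinate ring of $\pi(Z)$ is the image of $A$ in $K\oplus\bigoplus_{k\geq1}H^0(\cO_Z(kd))$. If $Z$ is empty, this ring is $K$. We have:

\begin{theorem}\label{main1}
Set $t=7c(c+1)$. Let $\alpha$ be a $t$-closed cycle with $d\geq|\alpha|+3t$. Let $Z\subset Z_\alpha\cap X$ be a subscheme whose span contains $\Lambda_\alpha$, and let $B$ be the homogeneous coordinate ring of $\pi(Z)$. Then:
\begin{itemize}
\item[(1)] For every $s$, the field $K$ has a linear resolution for $s$ steps over $A$ if and only if it has one over $B$.
\item[(2)] $A$ is Koszul if and only if $B$ is Koszul, and $A$ is quadratic if and only if $B$ is quadratic.
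\end{itemize}
If $d\geq(c+3)t$, such $\alpha$ and $Z$ exist for every $U$, with $|\alpha|\leq ct$.
\end{theorem}

\begin{proof}
We have seen how to construct $\alpha$, and by Lemma \ref{local} one may take $Z=Z_\alpha\cap X$. Statement (2) follows from (1).

To prove (1), choose a $7c$-closed cycle $\eps$ with $|\eps|\leq7c^2$. Then $m+1\leq t$ and \eqref{bound} holds. The pair $(R,U)$ is admissible, by Corollary \ref{closed} and because $U$ has no base points.

\medskip
\noindent{\bf Step 1.} \emph{Let $(N,W)$ be admissible and let $p$ be a point. Let $q\in D(N')_d$ satisfy $\cyc q\leq\alpha+p$, and let $\xi\in W^*\otimes\Lambda$ restrict to $\rho(q)$. Then $\xi\in W^*\otimes\Lambda_\alpha$, and $q$ is the restriction of an element of $W^*\otimes H^0(\cO_Z(d))^*$ that vanishes on $W\otimes B_1$.}

Take $\eta$ and $\beta$ as in Lemma \ref{lift}. Every $\xi(w)$ is killed by $\alpha+p+\beta$, and $|p+\beta|\leq t$. So $\xi(w)$ lies in $\Lambda_\alpha$, and hence in the span of $Z$. By the injectivity in Lemma \ref{local}, $\eta(w)\in H^0(\cO_Z(d))^*$. It vanishes on $B_1$ because $\xi(w)$ vanishes on $U$.

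\medskip
\noindent{\bf Step 2.} \emph{Let $(N,W)$ be admissible and $k\geq1$. The kernel of the restriction map $N_{(k+1)d}\to H^0(\cN((k+1)d)|_Z)$ equals $W(I_Z)_{kd}$, and it is contained in $WA_k$.}

By Lemma \ref{local} the kernel is $(I_Z)_{|\alpha|}N_{(k+1)d-|\alpha|}$, and this equals $W(I_Z)_{kd}$ by Lemma \ref{basic}(1). By \eqref{mult}, multiplying the kernel for $k$ by $U$ gives the kernel for $k+1$. So it is enough to prove the inclusion for $k=1$.

A functional on $N_{2d}$ that vanishes on $WU$ is an element of $W^*\otimes\Lambda$ that vanishes on $N'_d$. By Step 1 with $q=0$, it lies in $W^*\otimes\Lambda_\alpha$. So it vanishes on $W(I_Z)_d$, as required.

In particular, the pair $(R,U)$ gives $(I_Z)_{kd}\subset A_k$ for $k\geq2$.

\medskip
Put $\bar Y^0=B_+$. For $i\geq1$, let $\bar Y^i$ be the part of positive degree of the kernel of $W^i\otimes B\to W^{i-1}\otimes B(1)$.

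\medskip
\noindent{\bf Step 3.} \emph{Assume that $(N^j,W^j)$ is admissible for $j\leq i$, and that $\bar Y^j$ is generated by the image of $W^{j+1}$ for $j<i$. Then $Y^i\to\bar Y^i$ is surjective. If moreover $\bar Y^i$ is generated in degree $1$, then $(N^{i+1},W^{i+1})$ is admissible and $Y^i$ is generated in degree $1$.}

Write $(N,W)=(N^i,W^i)$. By (A2), the sequences
$$0\to\cN^{j+1}\to W^j\otimes\cO_X\to\cN^j(d)\to0$$
are exact for $j\leq i$. Since $\cN^0=0$, all these sheaves are locally free on $X$. So the sequences remain exact on $Z$ and on fibers. It follows that
$$\bar Y^i_k=H^0(\cN'(kd)|_Z)\cap(W\otimes B_k)\qquad\text{inside }W\otimes H^0(\cO_Z(kd)).$$

By Step 1, a functional on $H^0(\cN'(d)|_Z)$ that vanishes on the image of $W'$ vanishes on $\bar Y^i_1$. This gives surjectivity in degree $1$. For $k\geq2$, lift an element of $\bar Y^i_k$ to $z\in W\otimes A_k$. By Step 2, the image of $z$ in $N_{(k+1)d}$ lies in $W(I_Z)_{kd}$. Correcting $z$ by an element of $W\otimes(I_Z)_{kd}\subset W\otimes A_k$, we obtain a lift in $Y^i_k$.

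Now assume that $\bar Y^i$ is generated in degree $1$. By Corollary \ref{closed}, to prove that $(N',W')$ is admissible we need only check that $W'$ generates $\cN'(d)$ at each point $p\in X$.

If this fails at $p$, there is a non-zero $q\in D(N')_d$ with $\cyc q=p$ that vanishes on $W'$. By Step 1, $p\in Z$. However, the complex
$$W^{i+1}\otimes B(-i-1)\to W^i\otimes B(-i)\to\dots\to B\to0$$
is exact in large degrees, apart from its left end. It therefore gives an exact sequence of locally free sheaves on $\pi(Z)$ ending in $0$, which remains exact on the fiber at $\pi(p)$. This says that $W'$ maps onto the fiber of $\cN'(d)$ at $p$, a contradiction.

Finally let $z\in Y^i_k$ with $k\geq2$. There is $z'\in W'A_{k-1}$ with the same image in $\bar Y^i_k$. By \eqref{Y}, $z-z'$ lies in $N'_{kd}$, and it restricts to zero on $Z$. By Step 2 applied to $(N',W')$, it lies in $W'A_{k-1}$. So $Y^i$ is generated in degree $1$.

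\medskip
\noindent{\bf Step 4.} By Step 3 and induction, $Y^0,\dots,Y^{s-1}$ are generated in degree $1$ if and only if $\bar Y^0,\dots,\bar Y^{s-1}$ are. It remains to interpret the second condition.

Let $M^i=(W^i\otimes B)/\bar Y^i$. Then $M^0=K$, and $\bar Y^i$ is the first syzygy module of $M^i$ over $B$. If $\bar Y^i$ is generated by the image of $W^{i+1}$, then $M^{i+1}$ is the direct sum of $\bar Y^i(1)$ and of copies of $K$. These copies come from the kernel of $W^{i+1}\to\bar Y^i_1$.

Let $\Omega^j$ be the $j$-th syzygy module of $K$ over $B$. By induction, if $\bar Y^0,\dots,\bar Y^{i-1}$ are generated in degree $1$, then $\bar Y^i$ is the direct sum of $\Omega^{i+1}(i)$ and of copies of the modules $\Omega^{j+1}(j)$ with $j<i$. Hence $\bar Y^0,\dots,\bar Y^{s-1}$ are generated in degree $1$ if and only if $K$ has a linear resolution for $s$ steps over $B$.
\end{proof}

\begin{theorem}\label{main2}
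If $U$ is $(c+1)$-very ample and $d\geq13c+3$, then $K[U]$ is Koszul.
\end{theorem}

\begin{proof}
Take $\eps=0$, so that \eqref{bound} holds. By Proposition \ref{ample} and induction, every pair $(N^i,W^i)$ is admissible and satisfies $W^iU=N^i_{2d}$. By \eqref{mult} we get $W^{i+1}A_{k-1}=N^{i+1}_{kd}$ for $k\geq2$. By \eqref{Y}, every $Y^i$ is generated in degree $1$.
\end{proof}

\begin{example}
The order of very ampleness in Theorem \ref{main2} is optimal for every $c$. Let $R=S$ and $d\geq3c+1$. Let $Z$ consist of the points $(1:u_i:0:\dots:0)$ for distinct $u_1,\dots,u_{2c+1}\in K$. Let $U$ be the space of forms whose values at these points agree with the values at the $u_i$ of a polynomial of degree $\leq c$. Then $U$ has codimension $c$, and every non-zero $F\in\Lambda$ is a combination of the evaluations at the points of $Z$ with at least $c+2$ non-zero coefficients.

If $Y$ has length $\leq c+1$, then $Y\cup Z$ imposes independent conditions in degree $d$. So $F$ is not in the span of $Y$. Thus $U$ is $c$-very ample, and in particular $\pi$ is an embedding.

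The $2c+1$ points $\pi(Z)$ lie on a rational normal curve of degree $c$, and every quadric through them contains that curve. The curve is not in $\pi(X)$, since all curves in $\pi(X)$ have degree divisible by $d$. Hence $K[U]$ is not quadratic.
\end{example}

Next we extend the alternative of \cite{CC} to larger centers. We use the fact that a quadratic Artinian algebra $C$ is Koszul if $\dim C_2\leq2$, by Backelin \cite[4.8]{B}, or if $\dim C_2=3$ and $\operatorname{char}K\neq2$, by Conca \cite[Theorem 1.1]{Co}. We also use that factoring out a linear non-zerodivisor affects neither the quadratic nor the Koszul property \cite{BF}.

\begin{corollary}\label{small}
Assume that $c\leq2$, or that $c=3$ and $\operatorname{char}K\neq2$. If $d\geq7c(c+1)(c+3)$, then $K[U]$ is Koszul if and only if it is quadratic.
\end{corollary}

\begin{proof}
Take $Z$ and $B$ as in Theorem \ref{main1}. We may assume that $Z$ is not empty. An element $u\in U$ that vanishes nowhere on $Z$ is a non-zerodivisor on $B$, and $C=B/(u)$ is Artinian. Moreover
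$$\dim C_2=\dim B_2-\dim B_1\leq\operatorname{length}Z-\dim B_1\leq c.$$
If $K[U]$ is quadratic, then so are $B$ and $C$. Hence $C$, $B$ and $K[U]$ are Koszul.
\end{proof}

For projections from a line the criterion becomes explicit. A line or a plane is called $k$-secant to $\pi(X)$ if it contains a subscheme of $\pi(X)$ of length $k$.

\begin{corollary}\label{lines}
Assume that $c=2$, that $d\geq210$ and that $\pi$ is an embedding. Then:
\begin{itemize}
\item[(1)] If $\pi(X)$ has a trisecant line or a $5$-secant plane, then $K[U]$ is not quadratic.
\item[(2)] Otherwise $K[U]$ is Koszul.
\end{itemize}
\end{corollary}

\begin{proof}
For (1), the quadrics through $\pi(X)$ cut out a set of positive dimension on the given line or plane, by B\'ezout's theorem. This set contains a line or a conic, whereas the curves in $\pi(X)$ have degree divisible by $d$.

For (2), keep the notation of the previous proof. Use $u$ to identify each $H^0(\cO_Z(kd))$ with $\cO_Z$, so that $1\in B_1$. The space $B_1^\perp\subset\cO_Z^*$ has dimension $\leq2$. Let $0\neq F\in B_1^\perp$, and let $Y\subset Z$ be the subscheme dual to $\langle F\rangle$, of length $\ell$ say. The bilinear form $(v,v')\mapsto F(vv')$ is non-degenerate on $\cO_Y$. The image of $B_1$ in $\cO_Y$ has codimension $e\in\{1,2\}$, so the form has rank $\geq\ell-2e$ on $B_1$.

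The scheme $\pi(Y)$ has length $\ell$ and spans a $\PP^{\ell-e-1}$. By the hypotheses, $\ell\geq4$ if $e=1$ and $\ell\geq6$ if $e=2$. In both cases the rank is at least $2$.

It follows that $B_2=\cO_Z$ and $C_3=0$. Furthermore $C_2^*=B_1^\perp$ is a space of dimension $\leq2$ of symmetric bilinear forms on $C_1$, with no member of rank $1$. If $C$ were not quadratic, there would be a non-zero symmetric trilinear form on $C_1$ all of whose contractions lie in $C_2^*$. Its contractions form a space of dimension $r\in\{1,2\}$, and they descend to a quotient of $C_1$ of dimension $r$. One of them then has rank $1$, a contradiction. So $C$ is quadratic, and hence $C$, $B$ and $K[U]$ are Koszul.
\end{proof}

\begin{example}
Let $C=K[z_1,\dots,z_n]/\mathfrak a$ be a graded algebra with $\dim C_1=n$, $\dim C_2=c\geq 1$ and $C_3=0$. Let $U\subset S_d$ be the space of forms $g$ such that the quadratic part of $g(1,z_1,\dots,z_n)$ lies in $\mathfrak a$. Put $p=(1:0:\dots:0)$. The cycle $3p$ kills $\Lambda$, so it is $t$-closed. In Theorem \ref{main1} we may take $Z=\operatorname{Spec}C$, supported at $p$, and then $B$ is a polynomial ring in one variable over $C$. So, for large $d$, the algebra $K[U]$ is quadratic or Koszul exactly when $C$ is.

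In characteristic $0$ there is a quadratic non-Koszul algebra $C$ with Hilbert function $(1,4,4)$, found by Roos; see \cite{MS}. Thus Corollary \ref{small} fails for $c=4$.
\end{example}

\begin{remark}
Let $\Gamma$ be a set of $2r$ points of $\PP^r$ in linearly general position, with $r\geq2$. Let $R$ be the coordinate ring of the $2r$ coordinate points of $\PP^{2r-1}$, so that $R_d\cong K^{2r}$ for every $d\geq1$. The linear forms on $\Gamma$ give a subspace $U\subset R_d$ of codimension $c=r-1$ that is $(c+1)$-very ample, and $K[U]$ is the coordinate ring of $\Gamma$. So Theorem \ref{main2} contains Kempf's theorem \cite{Ke}. For other extensions of that theorem see \cite{CTV}.
\end{remark}

\begin{remark}
The bounds on $d$ are unlikely to be optimal. On $\PP^n$, a $(c+1)$-very ample system exists only if $d\geq c+1$, so the bound of Theorem \ref{main2} has the right order of growth. Does that theorem hold for every $d\geq3$? The answer is positive for the cubic surface and $c=1$ by \cite{CC}, but we cannot prove it in general. We also do not know whether Theorem \ref{main1} holds with a bound linear in $c$, or what should replace it when the center meets $X$.
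\end{remark}

\end{document}
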